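\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dU}{\dot{U}}
\newcommand{\ot}{\otimes}
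\newcommand{\cotens}{\mathbin{\square}}
\newcommand{\op}{{\rm op}}
\newcommand{\si}{{\rm si}}
\newcommand{\pist}{\pi_{\rm st}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Comod}{Comod}

\begin{document}

\title[Quantum groupoids over generalised Bruhat cells]{Quantum groupoids over generalised Bruhat cells and their Morita theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,\pist)$ be a simply connected standard complex semisimple Poisson Lie group. Mouquin showed that every generalised double Bruhat cell $G^{\bfw,\bfw}$ is a Poisson groupoid over the generalised Bruhat cell $\cO^\bfw$. We quantise this Poisson groupoid, and a symplectic groupoid inside it, without formal power series or completions. For every value of $q$, roots of unity included, we obtain a noetherian Hopf algebroid which is faithfully flat over a quantisation $A_\bfw$ of $\cO^\bfw$.

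We then prove that its monoidal category of comodules depends only on the Demazure product of $\bfw$. When $q$ is not a root of unity, this category is a full subcategory, closed under subquotients, of the category of graded $A_\bfw$-bimodules. It follows that the whole lattice of graded two-sided ideals of $A_\bfw$, with its multiplication, depends only on the Demazure product.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected and simply connected complex semisimple group, with opposite Borel subgroups $B, B_-$, maximal torus $T = B\cap B_-$, weight lattice $X$, Weyl group $W$ and standard Poisson structure $\pist$. A word $\bfw = (i_1,\ldots,i_l)$ in the simple reflections, not necessarily reduced, determines the Poisson manifolds
$$
B\bfw B = Bs_{i_1}B\times_B\cdots\times_B Bs_{i_l}B, \qquad \cO^\bfw = B\bfw B/B\cong \IC^l .
$$
The generalised Bruhat cells attached to sequences of arbitrary elements of $W$ are also of this form, as one sees by concatenating reduced words. Extending the case of ordinary double Bruhat cells \cite{LM}, Mouquin \cite{Mou} proved that the generalised double Bruhat cell $G^{\bfw,\bfw}$ is a Poisson groupoid over $\cO^\bfw$. Lu, Mouquin and Yu \cite{LMY} then showed that its symplectic leaf through the identity bisection is a symplectic groupoid.

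Symplectic groupoids were introduced with quantisation in view \cite{Wei}, and Lu \cite{Lu} proposed Hopf algebroids as the quantum counterpart of Poisson groupoids. One therefore expects $G^{\bfw,\bfw}$ to deform to a Hopf algebroid, and expects this Hopf algebroid to govern the ideals and bimodules of its base, just as the groupoid governs the symplectic leaves of $\cO^\bfw$. The purpose of this paper is to prove both statements.

\subsection{The quantum groupoids}

Let $\kk$ be a principal ideal domain with a unit $v$, and let $q$ be the power of $v$ fixed in \S\ref{subsec-nota}. For instance, $\kk$ can be any field, or $\IC[v^{\pm1}]$.

\begin{mainthm}\label{thm-A}
For all words $\bfu,\bfv,\bfw$ there are an $X$-graded iterated Ore extension $A_\bfw$ of $\kk$ and noetherian domains $\cD_{\bfu,\bfv}$, flat over $\kk$ and compatible with base change, with the following properties.

1) $\cD_\bfw := \cD_{\bfw,\bfw}$ is a Hopf algebroid over $A_\bfw$, faithfully flat as a left module through both the source and the target map. The same holds for a quotient $\cS_\bfw$ of $\cD_\bfw$ by central elements.

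2) For $\kk=\IC[v^{\pm1}]$, the semiclassical limit of $\cD_{\bfu,\bfv}$ is $G^{\bfu,\bfv}$, that of $\cD_\bfw$ is the Poisson groupoid $G^{\bfw,\bfw}\rightrightarrows\cO^\bfw$, and that of $\cS_\bfw$ is a symplectic groupoid over $\cO^\bfw$.
\end{mainthm}

\subsection{Morita theory and two-sided ideals}

Write $\underline{\bfw}=s_{i_1}\cdots s_{i_l}\in W$, and let $\delta(\bfw)\in W$ be the Demazure product, that is the largest product of a subword of $\bfw$. The algebras $A_\bfw$ with a given Demazure product have unbounded dimension. Nevertheless their quantum groupoids all have the same representations.

\begin{mainthm}\label{thm-B}
If $\delta(\bfu)\leq\delta(\bfv)$, then $\cD_{\bfu,\bfv}$ is a faithfully flat left $A_\bfu$-module. If $\delta(\bfu)=\delta(\bfv)$, then the monoidal categories $\Comod(\cD_\bfu)$ and $\Comod(\cD_\bfv)$ are equivalent.
\end{mainthm}

For generic $q$, a representation of the quantum groupoid is determined by its underlying graded bimodule. This is the analogue of the fact that a representation of a connected Lie group is determined by its derivative.

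\begin{mainthm}\label{thm-C}
Let $\kk$ be a field and assume that $q$ is not a root of unity.

1) The forgetful functor from $\Comod(\cD_\bfw)$ to $X$-graded $A_\bfw$-bimodules is fully faithful, and every graded sub-bimodule of a comodule is a subcomodule.

2) $\cD_{\bfu,\bfv}$ is simple as an $(X\times X)$-graded algebra. If ${\rm char}\,\kk\neq2$, then $\cS_\bfw$ is a finite product of simple noetherian algebras.
\end{mainthm}

Part 2) is the quantum form of the statements that $G^{\bfu,\bfv}$ is a single $T$-orbit of symplectic leaves and that the limit of $\cS_\bfw$ is symplectic. Together, Theorems \ref{thm-B} and \ref{thm-C} have a consequence in which no groupoid appears.

\begin{mainthm}\label{thm-D}
Let $\kk$ be a field and assume that $q$ is not a root of unity.

1) If $\delta(\bfu)=\delta(\bfv)$, there is a bijection between the $X$-graded two-sided ideals of $A_\bfu$ and those of $A_\bfv$ which preserves inclusions and products.

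2) If moreover $\underline{\bfu}=\underline{\bfv}$, the same holds for the $X/2X$-graded two-sided ideals.
\end{mainthm}

When ${\rm char}\,\kk\neq2$, an ideal is $X/2X$-graded exactly when it is stable under the finite group of $2$-torsion points of the torus. Thus, up to this finite group, the infinitely many algebras $A_\bfw$ exhibit at most $|W|^2$ lattices of two-sided ideals.

\subsection{Relation to earlier work}

The base algebras are of a familiar kind. For reduced words they are the quantum Schubert cell algebras (Remark \ref{rem-schubert}), whose graded prime ideals were classified by M\'eriaux--Cauchon and by Yakimov \cite{Yak}. Quantisations for non-reduced words appear in \cite{Qin} from the cluster point of view.

As far as we know, the Hopf algebroids are new even for ordinary double Bruhat cells. Lu's examples \cite{Lu} come from doubles of finite dimensional Hopf algebras, and the quantum groupoids of \cite{Xu, AN} are formal in $\hbar$. The quantum symplectic double of Fock and Goncharov \cite{FG} is glued from quantum tori, and its groupoid structure is birational.

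The construction in \cite{Mou} twists a product of groupoids by a local Lagrangian bisection, whose quantum analogue is an infinite sum. We avoid this sum by starting from the model of \cite{LMY}, in which $G^{\bfw,\bfw}$ is the preimage of $B_-$ in the gauge groupoid of the bundle $B\bfw B\to\cO^\bfw$. Gauge groupoids have a known quantum version, the Ehresmann--Schauenburg bialgebroid \cite{Sch1}, which for a trivial bundle is the Connes--Moscovici bialgebroid \cite[\S3.4.6]{Bohm}. What has to be proved is that the quantum preimage of $B_-$ does not collapse, and that it is large enough to compare different words. Classical Morita equivalences between groupoids over full products of flag varieties were found by \'Alvarez \cite{Alv}.

Our results have limits. We do not treat Kac--Moody groups or operator algebraic completions, we do not prove a converse to Theorem \ref{thm-B}, and we do not know whether the $2$-torsion can be removed from Theorem \ref{thm-D}.

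\medskip

In \S\ref{sec-prelim} we recall quantised coordinate rings and Hopf algebroids, and prove an exactness lemma which replaces transversality. The algebras $A_\bfw$ are constructed in \S\ref{sec-cells}. Theorem \ref{thm-A} is proved in \S\ref{sec-groupoid}, Theorem \ref{thm-B} in \S\ref{sec-morita}, and Theorems \ref{thm-C} and \ref{thm-D} in \S\ref{sec-bimod}.

\subsection{Notation}\label{subsec-nota}

The simple roots and fundamental weights are $\alpha_i$ and $\omega_i$. The invariant form on $X$ is normalised so that short roots have square length $2$. We fix $m_0\geq1$ with $m_0(X,X)\subset\mathbb Z$, and put $q=v^{m_0}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The word $\bfw$ read backwards is $\bfw^{-1}$. Unadorned tensor products are over $\kk$. Coproducts, left coactions and right coactions are written $f_1\ot f_2$, $p_{-1}\ot p_0$ and $p_0\ot p_1$.

\section{Quantised coordinate rings and Hopf algebroids}\label{sec-prelim}

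\subsection{The Hopf algebra $H$}\label{subsec-H}

Everything in this subsection is standard, see \cite{L1,L2}. Let $\dU$ be Lusztig's modified quantised enveloping algebra over $\kk$, with idempotents $1_\lambda$, and let $U^\pm$ be the algebras generated by the divided powers $E_i^{(n)}$, respectively $F_i^{(n)}$. Let $H\subset\dU^*$ be the span of the dual canonical basis \cite[\S3]{L2}. It is a Hopf algebra with bijective antipode $S$, it is free over $\kk$, and it commutes with base change. It is integrable under left and right translations, and it is $\IC[G]$ when $\kk=\IC$ and $v=1$.

Restriction to $\bigoplus_\lambda U^\pm1_\lambda$ gives surjections of Hopf algebras $\pi_\pm:H\to H_\pm$ onto the graded duals. Let $I_-=\ker\pi_-$. A function supported on $1_\gamma\dU1_{\gamma'}$ has \emph{left weight} $\gamma$ and \emph{right weight} $\gamma'$, or \emph{biweight} $(\gamma,\gamma')$. Weights in $H_+$-comodules are defined in the same way. The grouplike elements $e^\lambda\in H_\pm$, $\lambda\in X$, commute with bihomogeneous elements up to powers of $v$.

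The $R$-matrix \cite[Ch.~32]{L1} gives a convolution invertible bilinear form $r$ on $H$ which factors through $H_-\ot H_+$ and satisfies $r(Sf,Sg)=r(f,g)$ and
\begin{equation}\label{eq-r}
r(f_1,g_1)f_2g_2=g_1f_1r(f_2,g_2),\qquad r(f,gh)=r(f_1,h)r(f_2,g).
\end{equation}
If $f$ has left weight $\gamma$, then $r(f,e^\lambda)=r(e^\lambda,f)=q^{(\lambda,\gamma)}\epsilon(f)$.

For dominant $\lambda$, let
$$
L_\lambda=\{f:\pi_-(f_1)\ot f_2=e^\lambda\ot f\},\qquad R_\lambda=\{f:f_1\ot\pi_+(f_2)=f\ot e^\lambda\},
$$
and let $\phi_\lambda\in L_\lambda\cap R_\lambda$ be the highest weight matrix coefficient. Then $\phi_\lambda\phi_\gamma=\phi_{\lambda+\gamma}$ and $\pi_\pm(\phi_\lambda)=e^\lambda$. By the triangular decomposition, $\pi_+$ is injective on the algebra $L=\bigoplus L_\lambda$. A given weight space of $U^-$ maps isomorphically into the Weyl module of highest weight $\lambda$ once $\lambda$ is large. Hence
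\begin{equation}\label{eq-BW}
H_-=\bigcup_{\lambda}\pi_-\Big(\bigoplus_\gamma R_\gamma\Big)e^{-\lambda},\qquad\text{and similarly}\qquad H_+=\bigcup_\lambda\pi_+(L)e^{-\lambda}.
\end{equation}

\subsection{Restriction to $B_-$}

A \emph{Hopf module} is a right $H$-module and right $H_+$-comodule $M$ in which $mf$ has coaction $m_0f_1\ot m_1\pi_+(f_2)$. Let $M^\lambda$ be the set of $m\in M$ with coaction $m\ot e^\lambda$, and put
$$
M^\si=\bigoplus_\lambda M^\lambda,\qquad \Psi(M)=M\ot_HH_-=M/MI_- .
$$
The next lemma expresses that $B$-equivariant sheaves on $G$ are transverse to $B_-$. It rests on the quantum big cell decomposition of \cite{DL}, whose short proof we include.

\begin{lem}\label{lem-Psi}
The functor $\Psi$ is exact on Hopf modules. The maps $m\mapsto m\ot e^{-\lambda}$ induce an isomorphism $\varinjlim M^\si\cong\Psi(M)$, where the limit is over dominant weights and the transition maps are the right multiplications by the $\phi_\gamma$. The functor $\Psi$ is also exact on right $H$-modules with a compatible left $H_+$-coaction.
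\end{lem}

\begin{proof}
By the triangular decomposition, $\iota=(\pi_-\ot\pi_+)\Delta:H\to H_-\ot H_+$ is an injective algebra map. Its image lies in the span $C$ of the $x\ot y$ such that the right weight of $x$ is the left weight of $y$. Put $d_\lambda=e^\lambda\ot e^\lambda$, so that $d_\lambda=\iota(\phi_\lambda)$ for dominant $\lambda$.

Let $x\ot y\in C$ be bihomogeneous in both factors, with middle weight $\gamma$. By \eqref{eq-BW}, for large $\lambda$ one has $xe^{\lambda-\gamma}=\pi_-(f)$ and $ye^{\lambda-\gamma}=\pi_+(g)$ with $f\in R_\lambda$ and $g\in L_\lambda$. Then $\iota(fg)$ is a power of $v$ times $(x\ot y)d_{2\lambda-\gamma}$. Thus $C=\bigcup\iota(H)d_\lambda^{-1}$, and $M\ot_HC=\varinjlim M$. Since $H_-\ot H_+=\bigoplus_\gamma C(1\ot e^\gamma)$, the module
$$
\tilde M=M\ot_H(H_-\ot H_+)
$$
depends exactly on $M$.

Let $H_+$ act on the last factor of $\tilde M$ from the right, and coact diagonally on the first and last factors. By the fundamental theorem of Hopf modules over $H_+$, the coinvariants of $\tilde M$ map isomorphically onto $\tilde M\ot_{H_+}\kk=\Psi(M)$, and $\tilde M\cong\Psi(M)\ot H_+$ naturally. As $H_+$ is free, $\Psi$ is exact. The coinvariants are
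$$
\bigoplus_\gamma(M\ot_HC)^{-\gamma}(1\ot e^\gamma)\cong\varinjlim M^\si,
$$
which proves the second assertion. For the last one, repeat the argument with $(\pi_+\ot\pi_-)\Delta$ and lowest weight matrix coefficients.
\end{proof}

\subsection{Hopf algebroids}\label{subsec-algebroid}

We refer to \cite{Bohm,Sch1,Sch2}. A left bialgebroid over $A$ is an algebra $\cB$ with commuting algebra maps $s:A\to\cB$ and $t:A^\op\to\cB$, together with a multiplicative coproduct $\Delta:\cB\to\cB\ot_A\cB$ and a counit $\varepsilon:\cB\to A$ for the bimodule structure $y\cdot x\cdot y'=s(y)t(y')x$. It acts on $A$ by $x\triangleright y=\varepsilon(xs(y))=\varepsilon(xt(y))$. Following Schauenburg, we call $\cB$ a \emph{Hopf algebroid} if the map
$$
\beta:\cB\ot_{A^\op}\cB\to\cB\ot_A\cB,\qquad x\ot x'\mapsto x_1\ot x_2x',
$$
is bijective, where on the left $xt(y)\ot x'=x\ot t(y)x'$. We call $\cB$ \emph{flat} if it is flat as a left module through both $s$ and $t$. It is then faithfully flat, because $\varepsilon$ splits $s$ and $t$.

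\begin{lem}\label{lem-quot}
Let $\cB$ be a Hopf algebroid, $K$ a Hopf algebra, and $\nu:K\to\cB$ an algebra map with $\Delta\nu(f)=\nu(f_1)\ot\nu(f_2)$ and $\varepsilon\nu=\epsilon$. Let $I\subset K$ be a Hopf ideal such that $\nu(I)\cB=\cB\nu(I)=:\mathfrak I$. Then $\cB/\mathfrak I$ is a Hopf algebroid.
\end{lem}

\begin{proof}
The coproduct descends because it is multiplicative, and the counit descends because $\varepsilon(x\nu(f))=\epsilon(f)\varepsilon(x)$. Let $M=\cB/\mathfrak I$. The bijection $\beta\ot_\cB M:\cB\ot_{A^\op}M\to\cB\ot_AM$ is left $\cB$-linear, for the diagonal action on its target. So it suffices to show that $\nu(I)\cdot(\cB\ot_AM)$ is the image of $\mathfrak I\ot_AM$. This follows from the identities
$$
\nu(f)\cdot(x\ot m)=\nu(f_1)x\ot\nu(f_2)m,\qquad \nu(f)x\ot m=\nu(f_1)\cdot\big(x\ot\nu(Sf_2)m\big)
$$
for $f\in I$, since $\nu(I)$ annihilates $M$.
\end{proof}

Let $\Comod(\cB)$ be the category of right comodules $\rho:M\to M\ot_A\cB$. A comodule is an $A$-bimodule, with left action $ym=m_0(m_1\triangleright y)$, and
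\begin{equation}\label{eq-bimod}
\rho(ymy')=m_0\ot t(y')m_1t(y).
\end{equation}
The category is monoidal under $\ot_A$. Its unit is $A$, with $\rho(y)=1\ot t(y)$. If $\cB$ is flat, the category is abelian and the forgetful functor is exact.

\begin{lem}\label{lem-galois}
For every comodule $M$ over a flat Hopf algebroid $\cB$, the map $M\ot_{A^\op}\cB\to M\ot_A\cB$, $m\ot x\mapsto m_0\ot m_1x$, is bijective.
\end{lem}

\begin{proof}
For a cofree comodule $N\ot_A\cB$, the map is $N\ot_A\beta$. Both sides are exact in $M$, and every comodule is the kernel of a map between cofree ones.
\end{proof}

\section{Quantised generalised Bruhat cells}\label{sec-cells}

In this section we quantise $B\bfw B$, together with its two actions of $B$ and its multiplication map to $G$.

\subsection{Cell algebras}

\begin{defn}
A \emph{cell algebra} is a $\kk$-torsion-free $H_+$-bicomodule algebra $P$ with a bicolinear algebra map $\mu:H\to P$ such that
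\begin{equation}\label{eq-C}
r(f_1,p_{-1})\,\mu(f_2)p_0=p_0\,\mu(f_1)\,r(f_2,p_1),\qquad f\in H,\ p\in P,
\end{equation}
which admits a right colinear algebra map $j:H_+\to P$ and a left colinear algebra map $j':H_+\to P$. We write $A(P)$ for its right coinvariants and $A^\ell(P)$ for its left coinvariants.
\end{defn}

For example, $H_+$ is a cell algebra by \eqref{eq-r}. By the fundamental theorem of Hopf modules, multiplication gives bijections
$$
A(P)\ot j(H_+)\cong P\cong j(H_+)\ot A(P),
$$
and similarly for $A^\ell(P)$ and $j'$. The formula $h\triangleright y=j(h_1)yj(Sh_2)$ makes $A(P)$ an $H_+$-module algebra. Write $\cotens$ for the cotensor product over $H_+$. For any left comodule $E$, one has the bijection
\begin{equation}\label{eq-cot}
A(P)\ot E\to P\cotens E,\qquad y\ot e\mapsto yj(e_{-1})\ot e_0 .
\end{equation}

We record three consequences of \eqref{eq-C}. Since $r$ is invertible and factors through $H_-\ot H_+$, one has
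\begin{equation}\label{eq-twosided}
\mu(I_-)P=P\mu(I_-).
\end{equation}
Hence $\Psi(P)$ is an algebra, and $\mu$ induces a map $H_-\to\Psi(P)$. For $x\in\Psi(P)$ of biweight $(\gamma,\gamma')$,
\begin{equation}\label{eq-norm1}
\mu(e^\lambda)\,x=q^{(\lambda,\gamma'-\gamma)}\,x\,\mu(e^\lambda).
\end{equation}
Finally, call $\theta\in P$ \emph{semi-invariant} of biweight $(\lambda,\lambda')$ if its coactions are $e^\lambda\ot\theta$ and $\theta\ot e^{\lambda'}$. For such a $\theta$, condition \eqref{eq-C} says exactly that
\begin{equation}\label{eq-norm2}
\theta p=q^{(\lambda,\gamma)-(\lambda',\gamma')}\,p\,\theta
\end{equation}
for all $p\in\mu(H)$ of biweight $(\gamma,\gamma')$.

For cell algebras $P$ and $P'$, equip the algebra $P\cotens P'$ with the map $f\mapsto\mu(f_1)\ot\mu(f_2)$. Let $\bar P=\{\bar p:p\in P\}$ be the opposite algebra of $P$, with coactions and structure map
$$
\bar p\mapsto S^{-1}p_1\ot\overline{p_0},\qquad \bar p\mapsto\overline{p_0}\ot S^{-1}p_{-1},\qquad f\mapsto\overline{\mu(Sf)} .
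$$

\begin{lem}\label{lem-ops}
The algebras $P\times P'$, $P\cotens P'$ and $\bar P$ are cell algebras, and the flip is an isomorphism $\overline{P\cotens P'}\cong\bar P'\cotens\bar P$.
\end{lem}

\begin{proof}
The case of $P\times P'$ is clear. For $P\cotens P'$, apply \eqref{eq-C} in the first factor, use the cotensor relation, and apply \eqref{eq-C} in the second factor. A right colinear map is the composite of $j:H_+\to P'$ with the algebra map $p'\mapsto j(p'_{-1})\ot p'_0$, and a left colinear one is obtained symmetrically. For $\bar P$, condition \eqref{eq-C} is the same condition for $P$ and $Sf$, because $r(Sf,Sg)=r(f,g)$. The two colinear maps are $h\mapsto\overline{j'(Sh)}$ and $h\mapsto\overline{j(Sh)}$. The last assertion is immediate from the definitions.
\end{proof}

\subsection{The cell $Bs_iB$}\label{subsec-rank1}

Let $\dU_i=\sum_{n,\lambda}F_i^{(n)}U^+1_\lambda$ be the parabolic subalgebra, and let $K_i=H/\dU_i^\perp$. This is a torsion-free $H_+$-bicomodule algebra which satisfies \eqref{eq-C}, and $S$ induces an anti-automorphism of it.

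The highest weight vector $\eta$ of weight $\omega_i$ and the vector $F_i\eta$ span a $\dU_i$-submodule of the Weyl module. Its matrix coefficients $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $K_i$ satisfy the relations of quantum $GL_2$:
$$
ab=q_iba,\quad ac=q_ica,\quad bd=q_idb,\quad cd=q_idc,\quad bc=cb,
$$
$$
ad-q_ibc=da-q_i^{-1}bc=D .
$$
Here $D$ is a character of $\dU_i$, so a semi-invariant unit, and it commutes with $a,b,c,d$. One has $S(a)=D^{-1}d$ and $S(c)=-q_iD^{-1}c$.

The element $c$ is semi-invariant of biweight $(s_i\omega_i,\omega_i)$, so it is normal by \eqref{eq-norm2}. It is also regular. Indeed $K_i$ embeds in $H^i_-\ot H_+$, where $H^i_-$ is the graded dual of $\bigoplus\kk F_i^{(n)}1_\lambda$. The image of $c$ is $c\ot e^{\omega_i}$, and the elements $c^ne^\lambda$ form a basis of $H_-^i$ because $c^n$ takes a unit value on $F_i^{(n)}1_{n\omega_i}$. Put
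$$
P_i=K_i[c^{-1}],\qquad x=ac^{-1},\qquad x'=c^{-1}d,\qquad \theta=Dc^{-2}.
$$

\begin{pro}\label{pro-rank1}
$P_i$ is a cell algebra isomorphic to $\bar P_i$, with $A(P_i)=\kk[x]$ and $A^\ell(P_i)=\kk[x']$ polynomial rings. One can choose $j$ so that $j(e^\lambda)$ is semi-invariant of biweight $(s_i\lambda,\lambda)$. Moreover
\begin{equation}\label{eq-jackson}
x'x^n-x^nx'=(1-q_i^{-2n})\,\theta x^{n-1}.
\end{equation}
\end{pro}

\begin{proof}
The coactions extend to $P_i$ since $c$ is semi-invariant. Condition \eqref{eq-C} holds for $c^{-1}$ by \eqref{eq-norm2}, and it passes to products by the second identity in \eqref{eq-r}. The antipode extends to $P_i$, and $p\mapsto\overline{Sp}$ is an isomorphism $P_i\to\bar P_i$. It exchanges the two kinds of colinear maps and the two kinds of coinvariants, and $S(x)$ is a unit multiple of $x'$. So it is enough to construct $j$ and to compute $A(P_i)$.

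For $f\in L_\lambda$, put $n=\langle\lambda,\alpha_i^\vee\rangle$ and $\tau(f)(u)=f(E_i^{(n)}u)$. The weights of an integrable module are $s_i$-symmetric, so $f(E_i^{(k)}u)=0$ for $k>n$. Let $g\in L_\gamma$ and $m=\langle\gamma,\alpha_i^\vee\rangle$. In the coproduct of $E_i^{(n+m)}$ \cite[3.1.5]{L1}, only the term $q_i^{nm}E_i^{(n)}\tilde K_i^m\ot E_i^{(m)}$ contributes to $\tau(fg)$, and in this term $\tilde K_i^m$ acts by $q_i^{-nm}$. Hence $\tau(fg)=\tau(f)\tau(g)$, and $\tau:L\to P_i$ is a right colinear algebra map. It sends $\phi_{\omega_i}$ to $c$. For $k\neq i$ it sends $\phi_{\omega_k}$ to a character of $\dU_i$. These are semi-invariant units, so by \eqref{eq-BW} the map $\tau$ extends to the required $j$.

An element of $A(P_i)$ has the form $gc^{-n}$, where $g\in K_i$ has right coaction $g\ot e^{n\omega_i}$. Such a $g$ is determined by its values on the $F_i^{(k)}1_{n\omega_i}$, and these vanish for $k>n$, again by symmetry of weights. For $0\leq k\leq n$, the element $c^ka^{n-k}$ takes a unit value on $F_i^{(k)}1_{n\omega_i}$ and vanishes on the others. Thus the powers of $x$ form a basis of $A(P_i)$.

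Finally $xx'=q_i^{-2}ad\,c^{-2}$ and $x'x=da\,c^{-2}$, so $x'x-xx'=(1-q_i^{-2})\theta$. As $\theta x=q_i^2x\theta$, formula \eqref{eq-jackson} follows.
\end{proof}

\subsection{The algebras $P_\bfw$ and $A_\bfw$}

For $\bfw=(i_1,\ldots,i_l)$, put
$$
P_\bfw=P_{i_1}\cotens\cdots\cotens P_{i_l},\qquad A_\bfw=A(P_\bfw),
$$
with $P_\emptyset=H_+$. We use the map $j$ from the proof of Lemma \ref{lem-ops}, and we grade $A_\bfw$ by left weight. Note that $\bar P_\bfw\cong P_{\bfw^{-1}}$.

\begin{pro}\label{pro-Aw}
1) $A_\bfw=\kk[x_1][x_2;\sigma_2,\delta_2]\cdots[x_l;\sigma_l,\delta_l]$ is an iterated Ore extension, where the $\sigma_k$ are automorphisms.

2) $j(e^\lambda)$ is a semi-invariant unit of biweight $(\underline{\bfw}\lambda,\lambda)$. Every semi-invariant unit $\theta$ satisfies \eqref{eq-norm2} for all bihomogeneous $p\in P_\bfw$.

3) $P_\bfw$ and $A_\bfw$ commute with base change.
\end{pro}

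\begin{proof}
1) Let $\bfw=(\bfw',i)$. The left coaction of $x\in P_i$ is $e^{\alpha_i}\ot x+\xi\ot1$, where $\xi=\pi_+(b)\pi_+(d)^{-1}$ and $\Delta\xi=e^{\alpha_i}\ot\xi+\xi\ot1$. Put
$$
x_l=j(e^{\alpha_i})\ot x+j(\xi)\ot1\in P_{\bfw'}\cotens P_i .
$$
By \eqref{eq-cot}, $A_\bfw=P_{\bfw'}\cotens\kk[x]=\bigoplus_nA_{\bfw'}x_l^n$. For $y\in A_{\bfw'}$, the identity $j(h)y=(h_1\triangleright y)j(h_2)$ gives $x_ly=(e^{\alpha_i}\triangleright y)x_l+\xi\triangleright y$.

2) The element $j(e^\lambda)$ is a tensor product of semi-invariant units of the $P_{i_k}$ with matching weights. In each $P_{i_k}$, formula \eqref{eq-norm2} extends from $K_{i_k}$ to the localisation. An element of $P_\bfw$ is a sum of tensors with matching weights, so the powers of $q$ telescope. Any other semi-invariant unit is a scalar multiple of some $j(e^\lambda)$, since the units of $A_\bfw$ are scalars by 1).

3) This holds for $P_i\cong\kk[x]\ot H_+$, and it follows in general from \eqref{eq-cot}.
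\end{proof}

\begin{lem}\label{lem-ker}
Let $\kk$ be a field. If $\delta(\bfu)\leq\delta(\bfv)$, then $\ker(H\to P_\bfv)\subset\ker(H\to P_\bfu)$.
\end{lem}

\begin{proof}
Since $K_i\subset P_i$, the kernel of $H\to P_\bfw$ is the annihilator of
$$
\dU_{i_1}\cdots\dU_{i_l}=\sum F_{i_1}^{(n_1)}\cdots F_{i_l}^{(n_l)}U^+1_\lambda .
$$
For a reduced word, the $\mathbb Z[q^{\pm1}]$-span of the monomials $F_{i_1}^{(n_1)}\cdots F_{i_l}^{(n_l)}$ depends only on $\underline{\bfw}$, by Kashiwara \cite[\S3.2]{Kas}. As $\dU_i\dU_i=\dU_i$, the product for an arbitrary word depends only on $\delta(\bfw)$. It increases with $\delta(\bfw)$ by the subword description of the Bruhat order.
\end{proof}

\begin{rem}\label{rem-schubert}
Let $\kk=\IC(v)$ and let $\bfw$ be a reduced word for $w$. The fractions $\mu(f)j(e^{-\lambda})$ with $f\in R_\lambda$ form the usual function model of the quantum Schubert cell algebra of $w$, see \cite{Yak}. The weight of $x_k$ is the positive root $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. So this subalgebra and $A_\bfw$ have the same finite graded dimensions, and they coincide. We will not use this fact. \hfill$\diamond$
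\end{rem}

\section{The Hopf algebroid $\cD_\bfw$}\label{sec-groupoid}

\subsection{The quantum gauge groupoid}

Let $P$ be a cell algebra and $A=A(P)$. Consider the cell algebra $Q=P\cotens\bar P$, whose structure map we denote by $\nu$. It receives the algebra maps
\begin{align*}
s(y)&=y\ot\bar1, & t(y)&=1\ot\bar y,\\
\kappa(h)&=j(h_1)\ot\overline{j(Sh_2)}, & \nu(f)&=\mu(f_1)\ot\overline{\mu(Sf_2)}
\end{align*}
from $A$, $A^\op$, $H_+$ and $H$ respectively. By \eqref{eq-cot}, the map $y\ot h\ot y'\mapsto s(y)t(y')\kappa(h)$ is a bijection $A\ot H_+\ot A\to Q$. One has
$$
\kappa(h)s(y)=s(h_1\triangleright y)\kappa(h_2),\qquad\kappa(h)t(y)=t(h_2\triangleright y)\kappa(h_1).
$$
Thus $Q$ is the Connes--Moscovici bialgebroid \cite[\S3.4.6]{Bohm} of the module algebra $A$, with
$$
\Delta\big(s(y)t(y')\kappa(h)\big)=s(y)\kappa(h_1)\ot t(y')\kappa(h_2),\qquad \varepsilon(p\ot\bar p')=pp' .
$$
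It acts on $A$ by $(p\ot\bar p')\triangleright y=pyp'$. It is a Hopf algebroid, since the source and the target of $\beta$ are both identified with $A\ot H_+\ot Q$, and $\beta$ becomes the bijection $y\ot h\ot x\mapsto y\ot h_1\ot\kappa(h_2)x$.

\begin{lem}\label{lem-nu}
One has $\Delta\nu(f)=\nu(f_1)\ot\nu(f_2)$ and $\varepsilon\nu(f)=\epsilon(f)$. If $x\in Q$ has right weight $\lambda$, then so does the second factor of $\Delta x$.
\end{lem}

\begin{proof}
The formula for $\varepsilon$ is clear. Define $\Phi:Q\ot_AQ\to P\ot P\ot H_+\ot P$ by
$$
\Phi\big((p\ot\bar p')\ot(n\ot\bar n')\big)=p\ot p'n_0\ot n_1\ot n' .
$$
It sends $s(y)t(y')\kappa(h)\ot t(y'')\kappa(k)$ to
$$
yj(h_1)\ot j(Sh_2)y'j(k_1)\ot k_2\ot j(Sk_3)y'' .
$$
Applying $\epsilon$ to the $H_+$-components of the two outer factors leaves $y\ot j(Sh)y'j(k_1)\ot k_2\ot y''$, from which $y\ot h\ot y'\ot k\ot y''$ can be recovered. Hence $\Phi$ is injective. The same formula shows that
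\begin{equation}\label{eq-PhiDelta}
\Phi\Delta(p\ot\bar p')=p_0\ot1\ot p_1\ot p' ,
\end{equation}
which implies the assertion on weights. Finally, both $\Phi\Delta\nu(f)$ and $\Phi(\nu(f_1)\ot\nu(f_2))$ are equal to $\mu(f_1)\ot1\ot\pi_+(f_2)\ot\mu(Sf_3)$.
\end{proof}

\subsection{The preimage of $B_-$}

\begin{thm}\label{thm-DP}
For every cell algebra $P$, the algebra $\cD(P)=Q/Q\nu(I_-)$ is a flat Hopf algebroid over $A(P)$.
\end{thm}

\begin{proof}
It is a Hopf algebroid by \eqref{eq-twosided} and Lemmas \ref{lem-quot} and \ref{lem-nu}. Let $N$ be a right $A$-module. The elements of $s(A)$ are right coinvariant, so $N\ot_AQ$ is a Hopf module, and
$$
N\ot_A\cD(P)=\Psi(N\ot_AQ).
$$
Now $N\ot_AQ\cong N\ot H_+\ot A$ is exact in $N$, as $A$ is torsion-free over $\kk$. So $\cD(P)$ is flat through $s$ by Lemma \ref{lem-Psi}. The elements of $t(A)$ are left coinvariant, and flatness through $t$ follows in the same way from the last assertion of Lemma \ref{lem-Psi}.
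\end{proof}

For words $\bfu$ and $\bfv$, put $\bfc=(\bfu,\bfv^{-1})$ and
$$
\cD_{\bfu,\bfv}=\Psi(P_\bfu\cotens\bar P_\bfv)\cong\Psi(P_\bfc).
$$
This algebra is graded by biweights, it commutes with base change, and $\cD_\bfw=\cD(P_\bfw)$. The Hopf algebroid $\cD(P_\bfu\times P_\bfv)$ over $A_\bfu\times A_\bfv$ is, as an algebra, the product of the four algebras $\cD_{\bfa,\bfb}$ with $\bfa,\bfb\in\{\bfu,\bfv\}$. In particular $\cD_{\bfu,\bfv}$ is flat over $A_\bfu$, and so over $\kk$.

\begin{pro}\label{pro-domain}
$\cD_{\bfu,\bfv}$ is the localisation of $P_\bfc^\si=\bigoplus_\lambda A_\bfc\,j(e^\lambda)$ at the normal elements $\mu(\phi_\lambda)$. It is a noetherian domain.
\end{pro}

\begin{proof}
By Proposition \ref{pro-Aw}, $P_\bfc^\si$ is a skew Laurent extension of an iterated Ore extension, so it is a noetherian domain. The element $\mu(\phi_\lambda)$ lies in it, and it is non-zero because, as an element of $K_{i_1}\ot K_{i_2}\ot\cdots$, it takes the value $1$ on $1_\lambda\ot1_\lambda\ot\cdots$. By Lemma \ref{lem-Psi}, $P_\bfc^\si$ therefore embeds in $\Psi(P_\bfc)$, and every element of $\Psi(P_\bfc)$ has the form $y\,\mu(\phi_\lambda)^{-1}$ with $y\in P_\bfc^\si$. Normality follows from \eqref{eq-norm1}.
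\end{proof}

\subsection{The symplectic groupoid and the semiclassical limit}\label{subsec-z}

Let $P$ be either $P_\bfw$, with $w=\underline{\bfw}$, or $P_\bfu\times P_\bfv$ with $\underline{\bfu}=\underline{\bfv}=w$. In each component of $Q$, the element $\kappa(e^{w^{-1}\lambda})$ is a semi-invariant unit of biweight $(\lambda,\lambda)$. By Proposition \ref{pro-Aw} and \eqref{eq-norm1}, the elements
$$
z_\lambda=\kappa(e^{w^{-1}\lambda})\,\nu(e^\lambda)\in\cD(P),\qquad\lambda\in X,
$$
are central. They are grouplike, they have biweight $(2\lambda,2\lambda)$, and $z_\lambda z_\gamma=z_{\lambda+\gamma}$. Define
$$
\cS_\bfw=\cD_\bfw/(z_\lambda-1:\lambda\in X).
$$

\begin{proof}[Proof of Theorem \ref{thm-A}]
In view of Propositions \ref{pro-Aw} and \ref{pro-domain} and Theorem \ref{thm-DP}, part 1) only remains to be proved for $\cS_\bfw$. It is a Hopf algebroid by Lemma \ref{lem-quot}, applied to the group algebra of $X$. As a left module through $s$, it is the sum of the right weight spaces of $\cD_\bfw$ over a set of representatives of $X/2X$, so it is flat. For $t$, use left weights instead.

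Now let $\kk=\IC[v^{\pm1}]$. All the algebras involved are flat and become commutative at $v=1$, so commutators induce Poisson brackets. For $H$ this bracket is a non-zero multiple of $\pist$. At $v=1$, $K_i$ is the coordinate ring of the minimal parabolic subgroup, and $P_i=\IC[Bs_iB]$. Hence $P_\bfw$ and $A_\bfw$ specialise to the coordinate rings of $B\bfw B$ and $\cO^\bfw$, with the brackets induced by the product Poisson structure.

It follows that $\cD_{\bfu,\bfv}$ specialises to the coordinate ring of the preimage $\Gamma^{(\bfu,\bfv^{-1})}$ of $B_-$ in $B(\bfu,\bfv^{-1})B$. This preimage is reduced by Proposition \ref{pro-domain}. For $\bfu=\bfv=\bfw$, the maps $s$, $t$, $\varepsilon$ and, by \eqref{eq-PhiDelta}, $\Delta$ specialise to the structure maps of the gauge groupoid of $B\bfw B\to\cO^\bfw$. We now use three results of \cite{LMY}, stated in \S\S1.2--1.5 there:
\begin{itemize}
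\item $\Gamma^{(\bfu,\bfv^{-1})}$ is isomorphic to $G^{\bfu,\bfv}$ as a Poisson variety;
\item $\Gamma^{(\bfw,\bfw^{-1})}$ is isomorphic, as a Poisson groupoid, to the groupoid $G^{\bfw,\bfw}$ of \cite{Mou};
\item $\Gamma^{(\bfw,\bfw^{-1})}$ is a single $T$-orbit of symplectic leaves of dimension $2l$.
\end{itemize}
The first two identify the limits of $\cD_{\bfu,\bfv}$ and $\cD_\bfw$. The $z_\lambda$ specialise to Casimir functions, which define a groupoid morphism $G^{\bfw,\bfw}\to T$. It is a submersion because $z_\lambda$ has left weight $2\lambda$. Its kernel, which is the limit of $\cS_\bfw$, is thus a Poisson subgroupoid of dimension $2l$. It is symplectic by the third result.
\end{proof}

\begin{exa}
Let $G=SL_2$ and $\bfw=(1)$, so that $A_\bfw=\kk[x]$. Then $\nu(b)$ vanishes in $\cD_\bfw$, and
$$
\nu(a)\triangleright x^n=q^{-n}x^n,\qquad\nu(c)\triangleright x^n=(q^{-n}-q^n)x^{n-1}.
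$$
So the quantum groupoid acts by $q$-difference operators. The algebra $A_{(1,1)}$ is the $q$-Weyl algebra with relation $x_2x_1=q^{-2}x_1x_2+q^{-1}(1-q^{-2})$. Theorem \ref{thm-D} says that for generic $q$ its graded ideals multiply in the same way as the ideals $(x^n)$ of $\kk[x]$. \hfill$\diamond$
\end{exa}

\section{Morita equivalence and the Demazure product}\label{sec-morita}

This section contains the proof of Theorem \ref{thm-B}. Classically, the source map of $G^{\bfu,\bfv}$ is onto when $\delta(\bfu)\leq\delta(\bfv)$. As we have no points at our disposal, we reduce the quantum statement to the case $\bfu=\bfv$, where the counit is available.

\begin{pro}\label{pro-ff}
If $\delta(\bfu)\leq\delta(\bfv)$, then $\cD_{\bfu,\bfv}$ is faithfully flat over $A_\bfu$.
\end{pro}

\begin{proof}
Suppose that $N\ot_{A_\bfu}\cD_{\bfu,\bfv}=0$ for a non-zero right $A_\bfu$-module $N$. By flatness the same holds for all submodules of $N$, so we may assume that $N$ is either torsion-free over $\kk$ or killed by a prime of $\kk$. After base change we may therefore assume that $\kk$ is a field.

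Let $\cN=N\ot_{A_\bfu}P_\bfu$. Let $E$ be an $H_+$-bicomodule with a right $H$-action compatible with both coactions. Then $\cN\cotens E$ is a Hopf module, with $(n\ot e)f=n\mu(f_1)\ot ef_2$. Put
$$
F(E)=\Psi(\cN\cotens E).
$$
Since $\cN\cong N\ot H_+$, one has $\cN\cotens E\cong N\ot E$. So $F$ is exact by Lemma \ref{lem-Psi}, and it commutes with filtered unions. For any word $\bfa$ one has $F(\bar P_\bfa)=N\ot_{A_\bfu}\cD_{\bfu,\bfa}$. In particular $F(\bar P_\bfv)=0$.

Let $J$ be the kernel of $H\to\bar P_\bfv$. For a bicomodule $V$, equip $V\ot H/J$ with the diagonal coactions and with the action of $H$ on the second factor. We claim that $F(V\ot H/J)=0$.

The bicomodule $V$ is a union of finite dimensional ones, whose composition factors are one dimensional. So we may assume that $V$ is one dimensional, of biweight $(\lambda,\lambda')$. The vector space $F(V\ot H/J)$ does not depend on $\lambda'$. By Proposition \ref{pro-Aw}, $\bar P_\bfv\cong P_{\bfv^{-1}}$ contains a semi-invariant unit $\theta$ of left weight $\lambda$. If $\lambda'$ is its right weight, then $f\mapsto\theta\mu(f)$ embeds $V\ot H/J$ in $\bar P_\bfv$. The claim follows by exactness.

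By Lemma \ref{lem-ker}, applied to $\bfu^{-1}$ and $\bfv^{-1}$, the ideal $J$ maps to zero in $\bar P_\bfu$. Multiplication is therefore a surjective morphism $\bar P_\bfu\ot H/J\to\bar P_\bfu$. Hence $N\ot_{A_\bfu}\cD_\bfu=F(\bar P_\bfu)=0$, and the counit gives $N=0$, a contradiction.
\end{proof}

Let $\cD=\cD(P_\bfu\times P_\bfv)$. The two central idempotents of $A_\bfu\times A_\bfv$ have central images in $\cD$. So by \eqref{eq-bimod}, their left and right actions on a $\cD$-comodule $M$ agree. Thus $M=M_\bfu\oplus M_\bfv$, and $M\mapsto M_\bfv$ is an exact monoidal functor $\Comod(\cD)\to\Comod(\cD_\bfv)$. The $(\bfu,\bfv)$-component of the bijection in Lemma \ref{lem-galois} is a natural isomorphism
\begin{equation}\label{eq-transport}
M_\bfv\ot_{A_\bfv^\op}\cD_{\bfu,\bfv}\cong M_\bfu\ot_{A_\bfu}\cD_{\bfu,\bfv}.
\end{equation}

\begin{pro}\label{pro-res}
If $\delta(\bfu)\leq\delta(\bfv)$, the functor $M\mapsto M_\bfv$ is a monoidal equivalence $\Comod(\cD)\to\Comod(\cD_\bfv)$.
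\end{pro}

\begin{proof}
Regard it first as a functor to right $A_\bfv$-modules. It is exact. By \eqref{eq-transport} and Proposition \ref{pro-ff}, $M_\bfv=0$ implies $M=0$, so it is also conservative. It has the right adjoint $N\mapsto N\ot_{A_\bfv}(\cD_{\bfv,\bfu}\times\cD_{\bfv,\bfv})$, and the associated comonad is $-\ot_{A_\bfv}\cD_\bfv$. The assertion now follows from Beck's comonadicity theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The first assertion is Proposition \ref{pro-ff}. If $\delta(\bfu)=\delta(\bfv)$, then Proposition \ref{pro-res} applies to both restrictions, and gives monoidal equivalences
$$
\Comod(\cD_\bfu)\longleftarrow\Comod(\cD)\longrightarrow\Comod(\cD_\bfv). \qedhere
$$
\end{proof}

\section{Comodules, bimodules and ideals}\label{sec-bimod}

In this section $\kk$ is a field and $q$ is not a root of unity. We fix $\bfw=(i_1,\ldots,i_l)$ and write $P=P_\bfw$, $A=A_\bfw$, $A^\ell=A^\ell(P_\bfw)$ and $\cD=\cD_\bfw$.

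\subsection{The action on $A$ is faithful on every fibre}

\begin{lem}\label{lem-indep}
For every right $P$-module $\cN$, the map
$$
\cN\ot A^\ell\to\Hom_\kk(A,\cN),\qquad n\ot p\mapsto(y\mapsto nyp),
$$
is injective.
\end{lem}

\begin{proof}
Write $P=P_{<k}\cotens P_{i_k}\cotens P_{>k}$, and consider the algebra map
$$
P_{i_k}\to P,\qquad p\mapsto j(p_{-1})\ot p_0\ot j'(p_1).
$$
It sends $x$ to the generator $x_k$ of Proposition \ref{pro-Aw}. Let $x'_k$ and $\theta_k$ be the images of $x'$ and $\theta$. By the mirror image of \eqref{eq-cot}, the monomials $(x'_l)^{n_l}\cdots(x'_1)^{n_1}$ form a basis of $A^\ell$. The element $x'_k$ lies in $1\ot P_{i_k}\ot P_{>k}$, so it commutes with $x_1,\ldots,x_{k-1}$.

The algebra $\mathcal E=P\ot(A^\ell)^\op$ acts on $P$ by left and right multiplication. Let $\partial_k=\theta_k^{-1}x'_k\ot1-\theta_k^{-1}\ot x'_k\in\mathcal E$. By \eqref{eq-jackson},
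\begin{equation}\label{eq-dk}
\partial_k(x_k^ny)=(1-q_{i_k}^{-2n})\,x_k^{n-1}y
\end{equation}
for every $y$ in the subalgebra generated by $x_1,\ldots,x_{k-1}$. Put $\partial^\bfn=\partial_1^{n_1}\cdots\partial_l^{n_l}$. Up to a left $P$-linear combination of monomials with smaller exponents, $\partial^\bfn$ is a unit of $P$ tensored with $(x'_l)^{n_l}\cdots(x'_1)^{n_1}$. So the $\partial^\bfn$ form a basis of $\mathcal E$ as a left $P$-module.

Order the multi-indices by comparing the last entry in which they differ, and put $x^\bfm=x_l^{m_l}\cdots x_1^{m_1}$. By \eqref{eq-dk}, $\partial^\bfn(x^\bfm)=0$ for $\bfn>\bfm$. Moreover $\partial^\bfm(x^\bfm)$ is a scalar, which is non-zero because $q$ is not a root of unity. Write a non-zero element of $\cN\ot A^\ell=\cN\ot_P\mathcal E$ as $\sum n_\bfn\ot\partial^\bfn$, and let $\bfm$ be minimal with $n_\bfm\neq0$. Its value on $x^\bfm$ is a non-zero multiple of $n_\bfm$.
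\end{proof}

Let $\cD[\lambda]$ be the subspace of $\cD$ of right weight $\lambda$. It is a left $s(A)$-submodule.

\begin{pro}\label{pro-pure}
For every right $A$-module $N$ and every $\lambda\in X$, the map
$$
N\ot_A\cD[\lambda]\to\Hom_\kk(A,N),\qquad n\ot x\mapsto\big(y\mapsto n(x\triangleright y)\big),
$$
is injective.
\end{pro}

\begin{proof}
Put $\cN=N\ot_AP\supset N$ and $M=N\ot_AQ=\cN\cotens\bar P$. Let $\zeta$ be in the kernel. Then $\zeta\nu(e^\gamma)$ also defines the zero map, for every $\gamma$. By Lemma \ref{lem-Psi}, for suitable $\gamma$ it is the image of an element
$$
\zeta'\in M^{\lambda+\gamma}\subset\cN\ot\bar P^{\lambda+\gamma}.
$$
One has $\bar P^{\lambda+\gamma}=\overline{A^\ell\theta}$, where $\theta\in P$ is a semi-invariant unit of left weight $-\lambda-\gamma$. Write $\zeta'=\sum n\ot\overline{p\theta}$ with $p\in A^\ell$. The hypothesis says that $\sum nyp\theta=0$ for all $y\in A$. By Lemma \ref{lem-indep}, $\zeta'=0$, and so $\zeta=0$.
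\end{proof}

\subsection{Comodules as graded bimodules}

Let $M$ be a $\cD$-comodule and let ${\rm pr}_\lambda:\cD\to\cD[\lambda]$ be the projection. By Lemma \ref{lem-nu}, the element $m_0\,\varepsilon({\rm pr}_\lambda m_1)$ has coaction $m_0\ot{\rm pr}_\lambda m_1$. Hence $M$ is the direct sum of the subspaces
$$
M_\lambda=\{m\in M:\rho(m)\in M\ot_A\cD[-\lambda]\}.
$$
Since $t$ maps $A_\lambda$ into $\cD[-\lambda]$, formula \eqref{eq-bimod} shows that $M$ is a graded bimodule. This defines the forgetful functor in Theorem \ref{thm-C}. For $M=A$ one recovers the given grading.

\begin{proof}[Proof of Theorem \ref{thm-C}]
1) Let $M'\subset M$ be a graded sub-bimodule and $m\in M'\cap M_\lambda$. The image of $\rho(m)$ in $(M/M')\ot_A\cD[-\lambda]$ defines the map
$$
y\mapsto m_0(m_1\triangleright y)=ym\pmod{M'},
$$
which is zero. By Proposition \ref{pro-pure}, $\rho(m)\in M'\ot_A\cD$, so $M'$ is a subcomodule. Applying this to the graph of a graded bimodule map shows that every such map between comodules is colinear.

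2) Put $\bfc=(\bfu,\bfv^{-1})$, so that $\cD_{\bfu,\bfv}\cong\cD_{\bfc,\emptyset}$. By Proposition \ref{pro-domain}, a non-zero bigraded ideal of this algebra meets $A_\bfc$ in a non-zero graded ideal $J$. By 1), $J$ is a subcomodule of $A_\bfc$. As $\delta(\emptyset)\leq\delta(\bfc)$, Proposition \ref{pro-res} extends $J$ to a subcomodule $J\times J'$ of the unit object $A_\bfc\times\kk$ of $\Comod(\cD(P_\bfc\times P_\emptyset))$. The isomorphism \eqref{eq-transport} for the ordered pair $(\bfc,\emptyset)$ gives
$$
J'\,\cD_{\bfc,\emptyset}=J\,\cD_{\bfc,\emptyset}.
$$
The right hand side is non-zero, so $J'=\kk$. Hence $J$ generates the unit ideal, and $\cD_{\bfu,\bfv}$ is graded-simple.

In a graded-simple algebra graded by $X\times X$, the non-zero homogeneous elements of the centre $Z$ are units, and extension and contraction identify the ideals of the algebra with those of $Z$ \cite[II.3.7, II.3.8]{BG}. Apply this to $\cD=\cD_\bfw$. A central unit acts on $A$ by a bimodule automorphism, that is by a non-zero scalar. By Proposition \ref{pro-pure}, each $Z\cap\cD[\lambda]$ then has dimension at most one. Normalising the homogeneous elements so that they act as the identity, we get $Z\cong\kk[\Lambda]$ for a subgroup $\Lambda\subset X$. This subgroup contains $2X$, with $z_\lambda$ corresponding to $2\lambda$. If ${\rm char}\,\kk\neq2$, then
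$$
Z/(z_\lambda-1:\lambda\in X)\cong\kk[\Lambda/2X]
$$
is a finite product of fields. So $\cS_\bfw$ is a finite product of simple algebras, which are noetherian by Proposition \ref{pro-domain}.
\end{proof}

\subsection{Two-sided ideals}

\begin{proof}[Proof of Theorem \ref{thm-D}]
1) By Theorem \ref{thm-C}, the graded two-sided ideals of $A_\bfw$ are the subobjects of the unit object of $\Comod(\cD_\bfw)$. The product of two of them is the image of their tensor product. Both notions are preserved by the monoidal equivalence of Theorem \ref{thm-B}.

2) Let $P$ be $P_\bfu$, $P_\bfv$ or $P_\bfu\times P_\bfv$. Since $\underline{\bfu}=\underline{\bfv}$, the elements $z_\lambda$ of \S\ref{subsec-z} are defined in all three cases. Put
$$
\tilde A(P)=\bigoplus_{\lambda\in X}t(A(P))\,z_\lambda\subset\cD(P),
$$
where the sum is direct because the summands have different left weights. As $z_\lambda$ is central and grouplike, $\tilde A(P)$ is a subcomodule, and with the opposite product it is an algebra in $\Comod(\cD(P))$. The two restriction functors send $\tilde A(P_\bfu\times P_\bfv)$ to $\tilde A(P_\bfu)$ and to $\tilde A(P_\bfv)$. Hence the equivalence of Theorem \ref{thm-B} identifies these two algebra objects. It therefore identifies their two-sided ideals, together with inclusions and products.

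As a graded algebra, $\tilde A(P_\bfu)$ is $A_\bfu\ot\kk[X]$, where $z_\lambda$ is central of degree $-2\lambda$. By Theorem \ref{thm-C}, its ideals in $\Comod(\cD_\bfu)$ are exactly its $X$-graded two-sided ideals. Setting $z_\lambda=1$ maps its component of degree $\gamma$ bijectively onto the component of $A_\bfu$ of degree $\gamma+2X$. This identifies the $X$-graded ideals of $\tilde A(P_\bfu)$ with the $X/2X$-graded ideals of $A_\bfu$, compatibly with products. The same holds for $\bfv$, and the theorem follows.
\end{proof}

\end{document}
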